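# A short proof of the low-stratification limit of the complete Euler system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Březina and Mácha showed that dissipative measure-valued solutions of the complete Euler system, with Mach number $\varepsilon$ and Froude number $\sqrt\varepsilon$, converge to the smooth solution of the Euler–Boussinesq system. We give one short proof for both of their cases: well-prepared data in bounded domains and ill-prepared data in exterior domains. After truncating the entropy at height $O(\varepsilon)$, the energy controls the square of a Hilbert norm, and it suffices to expand that square. The required decay of sound waves is also proved here. On exterior domains, three of the original assertions are printed with global norms. We prove them with local norms, show that the global versions are false, and find the correct global asymptotics.

## 1. Introduction

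**Known results.** The theorem is due to Březina and Mácha [3, Theorems 2.1 and 2.2]; we refer throughout to the arXiv version. Their proof, the only one I know, adapts the treatment of the Navier–Stokes–Fourier system by Feireisl and Novotný [6]. Related limits without gravity were obtained for classical solutions in [1, 7], for isentropic viscous flow in [10], and for isentropic measure-valued solutions in [4].

The proof in [3] starts from a relative energy inequality with variable reference density, velocity and temperature. Its remainder contains terms of order $\varepsilon^{-2}$. These are split into essential and residual parts and expanded, in a separate computation for each case. The exterior case also needs an auxiliary transport equation driven by the acoustic velocity, a second parameter carried through the nonlinear estimates, and dispersive estimates quoted from [6].

**What is new.** The proof below uses none of these ingredients. Its nonlinear part consists of one pointwise lemma, one energy balance, and one identity tested with three functions. Two observations make this possible.

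1. If the entropy is truncated at height $O(\varepsilon)$, the rescaled entropy is bounded. Moreover, the nonlinear part of the pressure is exactly a multiple of the thermal part of the energy. Every linearization error is then bounded pointwise by $C\varepsilon$ times the energy density, vacuum included.
2. The resulting norm does not depend on the comparison solution. We can therefore test against the limit flow and the sound wave separately. Their sum is never inserted into a nonlinear equation.

The proof also gives a stronger conclusion: after subtracting a linear sound wave, convergence is global in space and uniform down to $t=0$.

**Borrowed ideas.** The minimum entropy principle is due to Tadmor [13]. It is used in [2, 3], with truncation levels independent of $\varepsilon$. Taking a square root of the pressure potential and testing against the wave group follow Masmoudi's isentropic argument [10]. Combining mass and entropy into an acoustic variable is the form of Lighthill's analogy used in [5]. Section 5 adapts the local decay argument of Lax and Phillips [8].

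## 2. Setting and statement

Let $\Omega\subset\mathbb R^3$ be a bounded or exterior domain with smooth compact boundary, and let $Q_\tau=[0,\tau]\times\overline\Omega$. Put
$$c=c_v>0,\qquad \kappa=c+1,\qquad \gamma=\kappa/c,\qquad\text{so that}\quad 1/\gamma+1/\kappa=1 .$$
The state variables are the density $\varrho\ge0$, the momentum $m=\varrho u$ and the pressure $p=\varrho\theta\ge0$. The entropy is $s=\log(p^c/\varrho^\kappa)$. We write $v=m/\sqrt\varrho$. In vacuum, finite kinetic energy forces $m=0$, and we set $v=0$.

We take the reference density and temperature to be $\bar\varrho=\bar\theta=1$. The general case reduces to this one on replacing $(\varrho,m,p,\varepsilon,F)$ by
$$\big(\varrho/\bar\varrho,\ m/\bar\varrho,\ p/(\bar\varrho\bar\theta),\ \varepsilon/\sqrt{\bar\theta},\ F/\sqrt{\bar\theta}\big).$$

### Solutions

A *renormalized dissipative measure-valued (rDMV) solution* is a family of probability measures $\nu_{t,x}$ on the states. We write $\langle\cdot\rangle$ for the average with respect to $\nu_{t,x}$. **Integrals over $\Omega$ always include this average:** $\int_\Omega h$ means $\int_\Omega\langle h\rangle\,dx$.

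The definition in [3] requires, for a.e. $\tau\in(0,T)$,
$$\Big[\int_\Omega(\varrho-1)f\Big]_0^\tau=\int_0^\tau\!\!\int_\Omega\big((\varrho-1)\partial_tf+m\cdot\nabla f\big),\tag{1}$$
$$\Big[\int_\Omega m\cdot b\Big]_0^\tau=\int_0^\tau\!\!\int_\Omega\Big(m\cdot\partial_tb+v\otimes v:\nabla b+\frac{p-1}{\varepsilon^2}\operatorname{div}b+\frac\varrho\varepsilon\, b\cdot\nabla F\Big)-\int_{Q_\tau}\nabla b:d\mu,\tag{2}$$
$$\Big[\int_\Omega\varrho\chi(s)f\Big]_0^\tau\ge\int_0^\tau\!\!\int_\Omega\chi(s)(\varrho\,\partial_tf+m\cdot\nabla f)\qquad\text{if } f\ge0,\tag{3}$$
$$\Big[\int_\Omega\Big(\frac{|v|^2}2+c\,\frac{p-1}{\varepsilon^2}\Big)\Big]_0^\tau+D(\tau)=\frac1\varepsilon\int_0^\tau\!\!\int_\Omega m\cdot\nabla F,\tag{4}$$
$$D\ge0,\qquad |\mu|(Q_\tau)\le C\int_0^\tau D\,dt.\tag{5}$$
Here $f,b\in C_c^\infty(Q_T)$, with $b\cdot n=0$ on $\partial\Omega$. The function $\chi$ is any nondecreasing concave function that is bounded above, normalized by $\chi(0)=0$. The entropy terms vanish in vacuum. The constant in (5) is independent of $\varepsilon$.

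As in [3], the quantities in the definition are assumed integrable, after subtraction of their far-field values. Thus $f=1$ is allowed in (1) and (3), as it is there. By density, we may also use test functions in
$$X=C([0,T];H^k)\cap C^1([0,T];H^{k-1}),\qquad k>5/2,$$
still with $b\cdot n=0$.

### Data and limit system

The initial measure is the Dirac mass at the state given by
$$\varrho=1+\varepsilon\alpha_\varepsilon,\qquad\theta=1+\varepsilon\beta_\varepsilon,\qquad u=u_{0,\varepsilon},\tag{6}$$
where $(\alpha_\varepsilon,\beta_\varepsilon,u_{0,\varepsilon})$ is bounded in $L^\infty$ and converges in $L^2$ to $(\alpha,\beta,u_0)$.

The Euler–Boussinesq system is
$$\begin{gathered}\partial_tU+U\cdot\nabla U+\nabla\Pi=r\nabla F,\qquad\operatorname{div}U=0,\qquad U\cdot n|_{\partial\Omega}=0,\\ \kappa(\partial_t\Theta+U\cdot\nabla\Theta)=U\cdot\nabla F,\qquad r+\Theta=F.\end{gathered}\tag{7}$$
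With $\mathbf H$ the Helmholtz projection, its data are
$$U_0=\mathbf Hu_0,\qquad \Theta_0=(c\beta-\alpha+F)/\kappa.\tag{8}$$
We assume that it has a solution on $[0,T]$ in the class used in [3]:
$$r,U,\Theta\in C([0,T];H^k),\qquad\partial_tU,\nabla\Pi\in C([0,T];H^{k-1}).\tag{9}$$
Then $F=r+\Theta\in H^k$ and $U,\Theta\in X$. We need nothing else about the time-independent potential $F$. Square integrability of $F$ on exterior domains is not an added assumption: in [3] it follows from (9), and also from (8) with $\Theta_0\in H^k$.

### Sound waves

For $\psi=(b,f,g)\in\mathbb R^3\times\mathbb R\times\mathbb R$, we use the weighted products
$$\psi\cdot\psi'=b\cdot b'+\frac1\gamma ff'+\kappa gg',\qquad(\psi,\psi')=\int_\Omega\psi\cdot\psi',$$
with norms $|\psi|$ and $\|\psi\|$. The acoustic operator
$$L(b,f,g)=(\nabla f,\ \gamma\operatorname{div}b,\ 0),\qquad b\cdot n|_{\partial\Omega}=0,$$
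is skew-adjoint on $L^2(\Omega;\mathbb R^5)$ with its natural domain. Hence $e^{-tL}$ is unitary.

Let $\mathcal T$ be the set of $\psi\in C_c^\infty(\overline\Omega;\mathbb R^5)$ with $b\cdot n=0$, and let $\mathcal A$ be the $L^2$ closure of $L\mathcal T$. Thus $\mathcal A$ consists of all triples $(\nabla\Phi,f,0)\in L^2$, with $\int_\Omega f=0$ if $\Omega$ is bounded. Set
$$V=(U,0,\Theta),\qquad A_0=(u_0-\mathbf Hu_0,\ \alpha+\beta-F,\ 0),\qquad A(t)=e^{-tL}A_0=(A^u,A^p,0).$$
The data are *well prepared* if $A_0=0$. In that case (8) reads $U_0=u_0$, $\Theta_0=\beta$.

**Theorem.** *Consider any family of rDMV solutions with data (6), and assume (7)–(9). If $\Omega$ is bounded, assume that the data are well prepared. Then, as $\varepsilon\to0$, we have $D\to0$ in $L^\infty(0,T)$ and*
$$\begin{aligned}\langle m/\sqrt\varrho\rangle-U-A^u(t/\varepsilon)&\to0&&\text{in }L^\infty(0,T;L^2(\Omega)),\\ \langle(\varrho-1)/\varepsilon\rangle-r-\gamma^{-1}A^p(t/\varepsilon)&\to0&&\text{in }L^\infty(0,T;L^1(\Omega)+L^2(\Omega)),\\ \langle(p-1)/\varepsilon\rangle-F-A^p(t/\varepsilon)&\to0&&\text{in }L^\infty(0,T;L^1(\Omega)+L^2(\Omega)).\end{aligned}\tag{10}$$
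*In particular, the following hold.*

**(a)** *If $\Omega$ is bounded, then $\langle m/\sqrt\varrho\rangle\to U$ in $L^\infty(0,T;L^2(\Omega))$, and*
$$\langle\varrho\rangle\to1,\quad\langle p\rangle\to1,\quad\Big\langle\frac{\varrho-1}\varepsilon\Big\rangle\to r,\quad\Big\langle\frac{p-1}\varepsilon\Big\rangle\to F\qquad\text{in }L^\infty(0,T;L^1(\Omega)).$$

**(b)** *If $\Omega$ is exterior, then $\langle m/\sqrt\varrho\rangle\to U$ in $L^\infty_{\rm loc}((0,T];L^2_{\rm loc}(\overline\Omega))$. Also $\langle\varrho\rangle,\langle p\rangle\to1$ in $L^\infty(0,T;L^1_{\rm loc}(\overline\Omega))$, and*
$$\Big\langle\frac{\varrho-1}\varepsilon\Big\rangle\to r,\quad\Big\langle\frac{p-1}\varepsilon\Big\rangle\to F\qquad\text{in }L^\infty_{\rm loc}((0,T];L^1_{\rm loc}(\overline\Omega)).$$

Part (a) is Theorem 2.1 of [3]. Part (b) is Theorem 2.2, except that its first three limits are printed there with $L^2(\Omega)$ and $L^1(\Omega)$ in place of the local spaces. Section 6 shows that all three fail in that form. The corresponding theorem in [6] also uses local spaces.

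For exterior domains we need one linear fact, which is proved in Section 5.

**Lemma 1.** *Let $\Omega$ be exterior. For $B_0$ in a dense subset of $\mathcal A$, the wave $B(t)=e^{-tL}B_0$ is smooth and bounded with values in every $H^j$, and $\|B(t)\|_{W^{1,\infty}}\to0$ as $t\to\infty$.*

In both cases of the theorem, $A_0\in\mathcal A$ and
$$\|hA(t)\|\to0\quad\text{as }t\to\infty,\qquad\text{for every }h\in L^2\cap L^\infty(\Omega).\tag{11}$$
Indeed, $A=0$ in the bounded case. In the exterior case,
$$\|hA(t)\|\le\|h\|_{L^\infty}\|A_0-B_0\|+\|h\|_{L^2}\|B(t)\|_{L^\infty}.$$

## 3. Variables in which the energy is a square

From now on $\varepsilon$ is small, and constants do not depend on it.

By (6), there is $K>0$ such that $|s|\le\kappa K\varepsilon$ initially. Take $f=1$ and $\chi(s)=\min\{s+\kappa K\varepsilon,0\}$ in (3). This gives $\int_\Omega\varrho\chi(s)\ge0$ at a.e. time. Since $\chi\le0$, the solution is carried by states satisfying
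$$\varrho=0,\ m=0\qquad\text{or}\qquad\varrho>0,\ s\ge-\kappa K\varepsilon.$$
We consider only these states. Define
$$a=\frac{\varrho-1}\varepsilon,\qquad\sigma=\min\Big\{\frac s{\kappa\varepsilon},K\Big\}\in[-K,K],$$
with $\sigma=0$ in vacuum. Subtracting multiples of the mass and the truncated entropy from the energy density gives
$$E=\frac12|v|^2+H,\qquad H=c\,\frac{p-1}{\varepsilon^2}-\frac\kappa\varepsilon(a+\varrho\sigma).$$

The function $G(p)=cp-\kappa p^{1/\gamma}+1$ is strictly convex, with $G(1)=G'(1)=0$ and $G''(1)=1/\gamma$. Put
$$q=\varepsilon^{-1}\operatorname{sgn}(p-1)\sqrt{2\gamma G(p)}.$$
We use two vectors of unknowns, $w$ for the energy and $W$ for the equations:
$$\begin{aligned}w&=(v,z,\xi)=\big(v,\ \ q-F,\ \ \sqrt\varrho\,\sigma+F/\kappa\big),\\ W&=(m,Z,\Xi)=\big(m,\ \ \gamma(a+\varrho\sigma)-F,\ \ \varrho\sigma+F/\kappa\big).\end{aligned}$$
The definitions give the exact identities
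$$\frac{p-1}\varepsilon=Z+F+\frac\varepsilon cH,\qquad a=\frac Z\gamma-\Xi+F,\qquad\kappa\sigma m=(\kappa\xi-F)v.\tag{12}$$

Write $h_1\approx h_2$ if $|h_1-h_2|\le C\varepsilon E$ pointwise.

**Lemma 2.** *We have $H\ge0$ and $q^2+\varrho\sigma^2\le CH$. Moreover,*
$$W\approx w,\qquad\frac{p-1}\varepsilon\approx z+F,\qquad a\approx\frac z\gamma-\xi+F=\frac q\gamma-\sqrt\varrho\,\sigma,\tag{13}$$
$$\tfrac12|w|^2\le E-aF+\tfrac12F^2+C\varepsilon E.\tag{14}$$
*At the initial states, $H\le C(q^2+\varrho\sigma^2)$ and $\frac12|w|^2\approx E-aF+\frac12F^2$.*

*Proof.* By direct substitution,
$$\varepsilon^2H=G(p)+\kappa\varrho\,(e^{\varepsilon\sigma}-1-\varepsilon\sigma)+\kappa\,(p^{1/\gamma}-\varrho e^{\varepsilon\sigma}).$$
Since $p^{1/\gamma}=\varrho e^{s/\kappa}$ outside vacuum, the last term is nonnegative, and it vanishes initially. Taylor's formula therefore gives
$$H\ge\frac{q^2}{2\gamma}+\frac\kappa2e^\lambda\varrho\sigma^2\qquad\text{for some }|\lambda|\le K\varepsilon,\tag{15}$$
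with equality initially. This proves the assertions about $H$.

For $\varrho>0$, the inequality $\kappa\varepsilon\sigma\le s$ also gives
$$\varepsilon^2H\ge c\varrho(\theta-1-\log\theta)+(\varrho\log\varrho-\varrho+1)\ge(\sqrt\varrho-1)^2.$$
The last step uses $\log\sqrt\varrho\ge1-1/\sqrt\varrho$. In vacuum, $\varepsilon^2H=cp+1\ge1$. Thus $|\sqrt\varrho-1|\le\varepsilon\sqrt H$ in all cases, and so $m\approx v$ and $\varrho\sigma\approx\sqrt\varrho\,\sigma$.

Next, $|p-1-\varepsilon q|/G(p)$ is a continuous function of $p\in[0,\infty)\setminus\{1\}$ alone. It is bounded near $1$ by Taylor's formula, and near infinity because $G(p)\sim cp$. Hence $(p-1)/\varepsilon\approx q$. With (12), this proves (13).

Finally,
$$\frac12|w|^2=\frac12|v|^2+\frac{q^2}{2\gamma}+\frac\kappa2\varrho\sigma^2-F\Big(\frac q\gamma-\sqrt\varrho\,\sigma\Big)+\frac12F^2.$$
Since $F$ is bounded, (13) and (15) give (14) and its initial counterpart. ∎

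## 4. Proof of the theorem

Below, $o(1)$ denotes a quantity tending to zero in $L^\infty(0,T)$ as $\varepsilon\to0$. Write $A_\varepsilon(t)=A(t/\varepsilon)$ and $V_0=V(0)$. We shall show that
$$y(\tau):=\|w-V-A_\varepsilon\|^2(\tau)+2D(\tau)=o(1).$$

Since $LV=0$, the vector $V(t)$ is orthogonal to $\mathcal A$ and to $A_\varepsilon(t)$. By (7),
$$\frac12\frac d{dt}\|V\|^2=\int_\Omega FU\cdot\nabla F=0.$$
Also $\|A_\varepsilon\|=\|A_0\|$. Therefore
$$y=\big(\|w\|^2+2D\big)+\|V_0\|^2+\|A_0\|^2-2(w,A_\varepsilon)-2(w,V).\tag{16}$$
It remains to estimate the energy and the two pairings.

### Step 1. The energy

At $t=0$, Taylor's formula and (6) give $v\to u_0$, $q\to\alpha+\beta$ and $\kappa\sqrt\varrho\,\sigma\to c\beta-\alpha$ in $L^2$. Thus
$$w(0)\to V_0+A_0\ \text{ in }L^2,\qquad\int_\Omega E(0)\le C.\tag{17}$$

Apply (3) with $\chi(s)=\min\{s/(\kappa\varepsilon),K\}$. By the Riesz representation theorem, there is a measure $\pi\ge0$ such that, for $f$ of either sign,
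$$\Big[\int_\Omega\varrho\sigma f\Big]_0^\tau=\int_0^\tau\!\!\int_\Omega\sigma(\varrho\,\partial_tf+m\cdot\nabla f)+\int_{Q_\tau}f\,d\pi.\tag{18}$$
Combine (4) with (1) for $f=1$ and $f=F$, and with (18) for $f=1$. The result is
$$\Big[\int_\Omega(E-aF)\Big]_0^\tau+D(\tau)+\frac\kappa\varepsilon\pi(Q_\tau)=0.\tag{19}$$
By Lemma 2, $|a|\le C(\sqrt E+\varepsilon E)$, so $|aF|\le\frac12E+CF^2$. Hence
$$\int_\Omega E+D\le C,\qquad\pi(Q_\tau)\le C\varepsilon,\qquad|\mu|(Q_\tau)\le C\tau.\tag{20}$$
In particular, quantities related by $\approx$ differ by $O(\varepsilon)$ in $L^1$, uniformly in time. Now (17), (19) and Lemma 2 give
$$\|w(\tau)\|^2+2D(\tau)\le\|V_0\|^2+\|A_0\|^2+o(1).\tag{21}$$

### Step 2. One identity

Let $\psi=(b,f,g)\in X$, with $b\cdot n=0$. By (12), the singular terms in (2) equal
$$\frac1\varepsilon Z\operatorname{div}b+\frac Hc\operatorname{div}b+a\,b\cdot\nabla F+\frac1\varepsilon\operatorname{div}(Fb),$$
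and the last term integrates to zero. Add (2), equation (1) tested with $f/\varepsilon$, and (18) tested with $f+\kappa g$. Since $F$ is independent of time, we get
$$\begin{aligned}\big[(W,\psi)\big]_0^\tau={}&\int_0^\tau\Big(W,\partial_t\psi+\frac1\varepsilon L\psi\Big)dt+\int_0^\tau\!\!\int_\Omega N(\psi)\\&-\int_{Q_\tau}\nabla b:d\mu+\int_{Q_\tau}(f+\kappa g)\,d\pi,\end{aligned}\tag{22}$$
where
$$N(\psi)=v\otimes v:\nabla b+\frac Hc\operatorname{div}b+a\,b\cdot\nabla F+\sigma m\cdot\nabla(f+\kappa g).$$
Lemma 2, (20) and $\nabla F\in L^2\cap L^\infty$ imply
$$\int_\Omega|N(\psi)|\le C\|\psi(t)\|_{W^{1,\infty}}.\tag{23}$$
For bounded $\psi$, the $\pi$-term in (22) is $O(\varepsilon)$, and $(W,\psi)=(w,\psi)+O(\varepsilon)$.

### Step 3. Three test functions

**A time-independent function.** Take $\psi\in\mathcal T$ and multiply (22) by $\varepsilon$. This gives $\int_0^\tau(w,L\psi)\,dt=O(\varepsilon)$, for all $\tau$ by continuity. Step functions with values in $L\mathcal T$ are dense in $L^1(0,T;\mathcal A)$, and $\|w\|\le C$. Consequently,
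$$\int_0^\tau(w,\Gamma)\,dt=o(1)\qquad\text{for every }\Gamma\in L^1(0,T;\mathcal A).\tag{24}$$

**The sound wave.** We claim that
$$(w,A_\varepsilon)(\tau)=\|A_0\|^2+o(1).\tag{25}$$
This is trivial if $A_0=0$, so let $\Omega$ be exterior. Take $\psi(t)=B(t/\varepsilon)$, with $B$ as in Lemma 1. Then $\partial_t\psi+\varepsilon^{-1}L\psi=0$. The $N$-term is $o(1)$ by (23) and dominated convergence. Splitting the $\mu$-term at time $\delta>0$ and using (20) bounds it by
$$C_B\,\delta+C\sup_{t\ge\delta/\varepsilon}\|B(t)\|_{W^{1,\infty}}.$$
As $\delta$ is arbitrary, this term is also $o(1)$. By (17),
$$\big(w(\tau),e^{-\tau L/\varepsilon}B_0\big)=(A_0,B_0)+o(1).$$
Both pairings are Lipschitz in $B_0\in L^2$, uniformly in $\varepsilon$ and $\tau$. By density we may take $B_0=A_0$, which proves (25).

**The limit flow.** Take $\psi=V$, for which $LV=0$. By (12) and (13),
$$\begin{aligned}W\cdot\partial_tV+N(V)\approx{}&v\cdot(\partial_tU+v\cdot\nabla U)+\kappa\xi\,(\partial_t\Theta+v\cdot\nabla\Theta)\\&+(z/\gamma-\xi+F)\,U\cdot\nabla F-F\,v\cdot\nabla\Theta.\end{aligned}$$
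Insert (7). The terms $\xi\,U\cdot\nabla F$ cancel, and the right side becomes
$$w\cdot\big((v-U)\cdot\nabla\big)V+v\cdot\nabla\big(\tfrac12F^2-F\Theta-\Pi\big)+(z/\gamma+F)\,U\cdot\nabla F.$$
This equals
$$(w-V)\cdot\big((v-U)\cdot\nabla\big)V+w\cdot\Gamma+\tfrac12U\cdot\nabla(F^2-|V|^2),\tag{26}$$
where
$$\Gamma=\Big(\nabla\big(\tfrac12|V|^2+\tfrac12F^2-F\Theta-\Pi\big),\ \operatorname{div}(FU),\ 0\Big)\in C([0,T];\mathcal A).$$
The last term of (26) integrates to zero over $\Omega$. The middle term contributes $o(1)$, by (24). The first is bounded in absolute value by
$$C|\nabla V|\,|w-V|^2\le C|w-V-A_\varepsilon|^2+C|\nabla V|\,|A_\varepsilon|^2.$$
Apply (11) with $h=|\nabla V(t)|$, for each fixed $t>0$. Cauchy–Schwarz and dominated convergence then give $\int_0^T\!\int_\Omega|\nabla V||A_\varepsilon|^2\to0$. Estimating the $\mu$-term by (5), we obtain
$$(w,V)(\tau)\ge\|V_0\|^2-C\int_0^\tau y\,dt+o(1).\tag{27}$$

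### Step 4. Conclusion

Insert (21), (25) and (27) into (16). The constant terms cancel, leaving
$$y(\tau)\le C\int_0^\tau y\,dt+o(1).$$
Gronwall's lemma gives $y=o(1)$. Thus $D\to0$ in $L^\infty(0,T)$, and by Jensen's inequality
$$\langle w\rangle-V-A_\varepsilon\to0\qquad\text{in }L^\infty(0,T;L^2(\Omega)).$$
Together with (13), (20) and $r=F-\Theta$, this proves (10).

Part (a) follows because $A=0$ and $\Omega$ has finite measure. Part (b) follows from $\|A(t)\|=\|A_0\|$ and from (11), with $h$ the indicator function of a bounded set. ∎

## 5. Proof of Lemma 1

Besides elliptic regularity and the elementary theory of the wave equation, we use two classical facts.

* **Rellich's lemma** [12]. If $\Delta f+\lambda^2f=0$ outside a ball, with $\lambda\ne0$ real, and $f$ is square integrable there, then $f=0$ there.
* **Wiener's theorem** [11]. Let $L$ be skew-adjoint on a separable complex Hilbert space, and let $B_0$ be orthogonal to all its eigenvectors. Then $S^{-1}\int_0^S|(e^{-tL}B_0,\psi)|^2dt\to0$ as $S\to\infty$, for every $\psi$. In particular, $e^{-t_nL}B_0\rightharpoonup0$ along some sequence $t_n\to\infty$.

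**The dense set.** For $\psi\in\mathcal T$ and $\eta\in C_c^\infty(\mathbb R)$, put
$$\Psi(t)=\int_{\mathbb R}\eta(t')e^{-(t+t')L}\psi\,dt',\qquad B=L\Psi=-\partial_t\Psi.$$
As $\eta$ runs through an approximate identity, $B_0=B(0)$ tends to $L\psi$. So these data are dense in $\mathcal A$.

Let $\Phi$ be the second component of $\Psi$. Then
$$B=(\nabla\Phi,-\partial_t\Phi,0),\qquad\partial_t^2\Phi=\gamma\Delta\Phi,\qquad\partial_n\Phi|_{\partial\Omega}=0.$$
Each time derivative of $\Phi$ is bounded in $L^2$ and solves the same Neumann problem. By elliptic regularity, each space-time derivative of $\Phi$ is bounded in $L^2\cap L^\infty(\Omega)$, uniformly in $t$. By finite propagation speed, some ball contains both the obstacle and the supports of $\Phi(t)$ for $|t|\le1$.

**Decay far from the obstacle.** Choose a smooth $\zeta(x)$ that vanishes near this ball and equals $1$ for $|x|\ge R$. For $t\ge0$ set
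$$h=(\partial_t^2-\gamma\Delta)(\zeta\Phi)=-\gamma(2\nabla\zeta\cdot\nabla\Phi+\Phi\Delta\zeta),$$
and set $h=0$ for $t<0$. Then $h$ is smooth, bounded with all its derivatives, and supported in $|x|\le R$. Since $\zeta\Phi$ has zero Cauchy data, for $t\ge0$ it is the retarded potential
$$\zeta\Phi=\mathcal Rh,\qquad\mathcal Rh(t,x)=\frac1{4\pi\gamma}\int_{\mathbb R^3}\frac{h(t-|x-x'|/\sqrt\gamma,\,x')}{|x-x'|}\,dx'.\tag{28}$$
Derivatives commute with $\mathcal R$, so
$$|B(t,x)|+|\nabla B(t,x)|\le C/|x|\qquad(t\ge0,\ |x|\ge2R).\tag{29}$$

**Local decay along a sequence.** Suppose $L(b,f,g)=i\lambda(b,f,g)$ with $\lambda\ne0$. Then $\gamma\Delta f+\lambda^2f=0$. Rellich's lemma and analyticity give $f=0$ on the connected set $\Omega$, and then $b=0$ and $g=0$. So $L$ has no nonzero eigenvalue. Also $B_0=L\Psi(0)$ is orthogonal to $\ker L$.

Wiener's theorem therefore gives $t_n\to\infty$ with $B(t_n)\rightharpoonup0$. Hence $B(t_n+t)\rightharpoonup0$ for every $t$. By Arzelà–Ascoli, the functions $\Phi(t_n+\cdot)$ are precompact in $C^1_{\rm loc}(\mathbb R\times\overline\Omega)$. Every limit point is constant and square integrable over $\Omega$, hence zero. Thus
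$$\Phi(t_n+\cdot)\to0\qquad\text{in }C^1_{\rm loc}(\mathbb R\times\overline\Omega).\tag{30}$$

**Local decay for all large times.** Let $\Phi_n=\mathcal R(h\mathbf 1_{t<t_n})$. For $t\ge t_n+2R$, this is a free wave. It vanishes on $|x|\le R$, by (28) and $\gamma>1$. For these times, therefore,
$$\Phi-\Phi_n=(1-\zeta)\Phi+\mathcal R(h\mathbf 1_{t\ge t_n})$$
solves the Neumann problem in $\Omega$, has constant energy, and equals $\Phi$ on $|x|\le R$. Evaluate its energy at $t_n+2R$, using the energy inequality in $\mathbb R^3$ for the second summand. By (30),
$$\sup_{t\ge t_n+2R}\|B(t)\|_{L^2(\Omega\cap\{|x|<R\})}\le C\big\|\nabla_{t,x}\big((1-\zeta)\Phi\big)(t_n+2R)\big\|_{L^2}+C\int_{t_n}^{t_n+2R}\|h(t)\|_{L^2}\,dt\to0.$$
Since $R$ can be taken arbitrarily large, $B(t)\to0$ in $L^2_{\rm loc}(\overline\Omega)$. The uniform derivative bounds improve this to convergence in $C^1_{\rm loc}(\overline\Omega)$. With (29), this gives $\|B(t)\|_{W^{1,\infty}}\to0$. ∎

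## 6. The local norms in (b) are necessary

This section is not used in the proof. Let $\Omega$ be exterior.

**Velocity.** The map $J(b,f,g)=(b,-f,g)$ anticommutes with $L$, and $A(t)\rightharpoonup0$ by (11). Hence
$$2\|A^u(t)\|_{L^2}^2-\|A_0\|^2=(JA(t),A(t))=(JA_0,A(2t))\to0.$$
By (10),
$$\big\|\langle m/\sqrt\varrho\rangle-U\big\|_{L^2(\Omega)}^2\to\tfrac12\|A_0\|^2\qquad\text{in }L^\infty_{\rm loc}((0,T]).$$
So convergence in $L^2(\Omega)$ holds exactly when the data are well prepared.

Families with $A_0\ne0$ exist. Take $F=0$ and the data $\varrho=\theta=1$, $u=\nabla f$, with $0\ne f\in C_c^\infty(\Omega)$. Classical solutions exist on a time interval independent of $\varepsilon$ [1, 7]. Each is at rest outside a bounded set, so it is an rDMV solution.

**Density and pressure.** Let $F=0$. Choose $0\le f\in C_c^\infty(\mathbb R^3)$ with $\int f=1$, supported outside the ball of radius $1+2\sqrt\gamma\,T$. Solve the unscaled Euler system in $\mathbb R^3$ with data $\tilde\varrho=\tilde p=1+\varepsilon^3f$ and $\tilde u=0$.

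For small $\varepsilon$, the standard local theory [9, Chapter 2] gives a classical solution on $[0,T]$ that stays within $O(\varepsilon^3)$ of the rest state in $H^3$. By finite propagation speed, it is at rest in the unit ball and outside a large ball. Therefore
$$(\varrho,\varepsilon u,p)(t,x)=(\tilde\varrho,\tilde u,\tilde p)(t,\varepsilon x)$$
defines an rDMV solution in $\Omega$.

Its data satisfy (6), with $\beta_\varepsilon=0$, $u_{0,\varepsilon}=0$ and $\alpha_\varepsilon=\varepsilon^2f(\varepsilon\,\cdot)\to0$ in $L^2\cap L^\infty$. The limit flow is zero. However, conservation of mass and energy gives, at every time,
$$\int_\Omega(\varrho-1)=1,\qquad\int_\Omega(p-1)=1-\frac1{2c\varepsilon^3}\int_{\mathbb R^3}\tilde\varrho|\tilde u|^2=1+O(\varepsilon^3).$$
Thus neither $\varrho-1$ nor $p-1$ tends to zero in $L^1(\Omega)$.
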